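\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage[margin=31mm]{geometry}

\renewcommand{\baselinestretch}{1.1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DEF}[1]{\textsl{#1}}

\begin{document}

\title[A Greedy Proof for Forest Minors]{A Greedy Proof of the Linear
Erd\H{o}s--P\'osa Bound for Forest Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C83 Graph minors, 05C70 Covering and packing}

\begin{abstract}
Fiorini, Joret, and Wood proved that if a finite set $\F$ of graphs includes a
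forest, then the number of vertices needed to destroy all $\F$-minors in a graph
is at most a computable constant times the maximum number of vertex-disjoint
$\F$-minors. Their proof relies on the theorem that excluding a forest bounds the
pathwidth. A later and much shorter proof for a single forest, by Dujmovi\'c,
Joret, Micek, and Morin, relies on a strengthening of that theorem. We give a
short proof of the full result, with an explicit constant, that uses no path
decompositions and no outside theorem. It consists of one greedy choice and one
induction.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $\F$ of graphs, each with at least one vertex, and say that a
graph has an \DEF{$\F$-minor} if some member of $\F$ is a minor of it. For a graph
$G$, let $\nu_{\F}(G)$ be the largest number of vertex-disjoint subgraphs of $G$
that each have an $\F$-minor. Call $X\subseteq V(G)$ an \DEF{$\F$-transversal} if
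$G-X$ has no $\F$-minor, and let $\tau_{\F}(G)$ be the least size of an
$\F$-transversal.

A transversal must meet every subgraph in a packing, so
$\nu_{\F}(G)\leq\tau_{\F}(G)$. Erd\H{o}s and P\'osa~\cite{EP} proved an
approximate converse for $\F=\{K_3\}$: if $\nu_{\F}(G)=k$, then
$\tau_{\F}(G)=O(k\log k)$. Robertson and Seymour~\cite{RS} bounded
$\tau_{\F}(G)$ by a function of $k$ whenever $\F$ consists of a planar graph, and
Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR} brought this function
down to $O_{\F}(k\log k)$. Fiorini, Joret, and Wood~\cite{FJW} showed that a
linear bound holds precisely when $\F$ includes a forest. Their main theorem
states that in this case $\tau_{\F}(G)\leq c\cdot\nu_{\F}(G)$ for a computable
constant $c=c(\F)$.

The purpose of this paper is to give a simple proof of their theorem, in the
following explicit form. The members of $\F$ need not be connected.

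\begin{theorem}
\label{thm:main}
Let $\F$ be a finite set of graphs with $s$ components in total. Suppose that one
member of $\F$ is a forest whose components have at most $t$ vertices each. Then
every graph $G$ satisfies
\[
\tau_{\F}(G)\leq (2s-1)\,2^{t}\cdot\nu_{\F}(G).
\]
\end{theorem}

The proof in~\cite{FJW} combines a reduction based on monadic second-order logic
with the theorem of Bienstock, Robertson, Seymour, and Thomas~\cite{BRST} that
graphs excluding a forest minor have small pathwidth. The simplest earlier proof
that we know of is due to Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM}. They
treat the case where $\F$ is a single forest, and obtain the optimal constant
when it is a tree. Their argument takes as input a strengthening of the pathwidth
theorem, extracted from Diestel's proof of it~\cite{Diestel} (see
Seymour~\cite{Seymour} for a shorter proof, based on Menger's theorem). To reach
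an arbitrary $\F$ one then appends a second stage~\cite[Lemmas~2.2--2.4]{FJW},
which uses the pathwidth theorem again, together with packing and covering
lemmas for subpaths of a path. The proof given here needs none of these results.

Here is an outline, for the case where all members of $\F$ are connected. We
explore $G$ one vertex at a time, and store the boundary of the explored part on
a binary tree of bounded height that is a minor of that part. As long as no
$\F$-minor has appeared, the tree is not complete, and this leaves room for one
more vertex. At the first moment when an $\F$-minor appears, we put the explored
part in the packing, put the vertices of the tree in the transversal, and start
again on the rest of $G$. This step is described in Section~\ref{sec:peeling}. In
Section~\ref{sec:proof} we apply it to the components of the members of $\F$,
which completes the proof. Section~\ref{sec:sharper} is not needed for
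Theorem~\ref{thm:main}. It shows that if one allows Menger's theorem, then $2^t$
can be replaced by $t$, which recovers the optimal bound of~\cite{DJMM} for
trees.

We end the introduction with the origin of the ideas. The way the binary tree is
updated is the pebbling rule of Cattell, Dinneen, and Fellows~\cite{CDF}, who
used it to approximate pathwidth. Cutting off the first piece that contains a
wanted component, and using induction on the number of components still wanted,
is taken from~\cite{DJMM}. Our contribution consists of two observations. First,
when the pebbling is stopped by the excluded minors themselves, it produces such
a piece directly, so pathwidth can be dropped altogether. Second, the induction
can then handle all members of $\F$ at once, so no second stage is required.

\section{Definitions and Preliminaries}
\label{sec:preliminaries}

Graphs are finite and simple. The null graph has no components and is a minor of
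every graph; connected graphs are not null. The \DEF{boundary} $\partial Y$ of a
set $Y\subseteq V(G)$ consists of the vertices of $Y$ that have a neighbor
outside $Y$. An \DEF{$H$-model} in $G$ assigns to the vertices of $H$ disjoint
\DEF{branch sets}, each inducing a connected subgraph of $G$, so that the branch
sets of adjacent vertices are joined by an edge. Such a model exists exactly when
$H$ is a minor of $G$.

A \DEF{binary tree} is either null or a rooted tree in which each vertex has at
most two children. The root is on \DEF{level} $1$, its children are on level $2$,
and so on. Let $\BB_t$ be the complete binary tree with $t$ levels, which has
$2^t-1$ vertices. We need one standard fact.

\begin{lemma}
\label{lem:binary}
Every tree $T$ with at most $t$ vertices is a minor of $\BB_t$.
\end{lemma}
\begin{proof}
We show by induction on $t$ that, for any $r\in V(T)$, there is a model in which
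the branch set of $r$ contains the root. This is clear if $r$ is the only vertex.
Otherwise, deleting an edge $rr'$ splits $T$ into two trees with at most $t-1$
vertices each. Model them in the two copies of $\BB_{t-1}$ below the root, so
that the branch sets of $r$ and $r'$ contain the two children of the root. Then
add the root to the branch set of $r$.
\end{proof}

\section{A Peeling Operation}
\label{sec:peeling}

Given a graph $G$ and a set $\CC$ of connected graphs, call $Y\subseteq V(G)$
\DEF{free} if no member of $\CC$ is a minor of $G[Y]$. The empty set is free, and
so is every subset of a free set.

\begin{lemma}
\label{lem:peel}
Suppose that $\CC$ includes a tree with at most $t$ vertices and that $V(G)$ is
not free. Then there are sets $S\subseteq Z\subseteq V(G)$ with $|S|\leq 2^t$
such that
\begin{enumerate}[\rm(a)]
\item $\partial Z\subseteq S$, and
\item $Z$ is not free, but $Z-S$ is free.
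\end{enumerate}
\end{lemma}
\begin{proof}
A \DEF{frame} for a set $Y\subseteq V(G)$ is a binary tree $R$ with at most $t$
levels such that
\begin{itemize}
\item $\partial Y\subseteq V(R)\subseteq Y$, and
\item $G[Y]$ contains a subdivision of $R$ in which each vertex of $R$ represents
itself.
\end{itemize}
(Thus the edges of $R$ stand for paths of $G[Y]$.) The null tree is a frame for
the empty set. Let $Y$ be a largest free set that has a frame, and let $R$ be a
frame for $Y$ with as few vertices as possible. Note that $Y\neq V(G)$.

We claim that some vertex $v\notin Y$ can be added to $R$ to give a frame for
$Y\cup\{v\}$. The first condition on a frame will hold automatically, since
$\partial(Y\cup\{v\})\subseteq\partial Y\cup\{v\}$.

If $R$ is null, take any $v\notin Y$ as the root. Now suppose that $R$ is not
null. Since $Y$ is free and $R$ is a minor of $G[Y]$, Lemma~\ref{lem:binary}
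shows that $R$ is not $\BB_t$. Hence some vertex $x$ of $R$, on a level less than
$t$, has at most one child.

Suppose that $x\notin\partial Y$. Delete $x$ from $R$ and let its child, if it
has one, take its place. This increases neither the level nor the number of
children of any vertex. If it creates an edge from the parent of $x$ to the child
of $x$, represent that edge by the union of the two paths that met at $x$. The
result is a smaller frame for $Y$, a contradiction. Therefore $x$ has a neighbor
$v\notin Y$ in $G$, and adding $v$ to $R$ as a child of $x$ proves the claim.

Let $Z:=Y\cup\{v\}$ and $S:=V(R)\cup\{v\}$. As $S$ is the vertex set of a frame
for $Z$, we have $\partial Z\subseteq S$ and $|S|\leq 2^t$. By the choice of $Y$,
the set $Z$ is not free. Finally, $Z-S$ is free because it is a subset of $Y$.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

The next lemma says that if $G$ excludes several graphs as minors, then after a
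few deletions it excludes a component of each of them. Components are counted
with multiplicity.

\begin{lemma}
\label{lem:components}
Let $H_1,\dots,H_q$ be graphs with $m$ components in total, where $H_1$ is a
forest whose components have at most $t$ vertices each. If no $H_i$ is a minor of
$G$, then there is a set $X\subseteq V(G)$ with $|X|\leq (m-1)2^t$ such that each
$H_i$ has a component that is not a minor of $G-X$.
\end{lemma}
\begin{proof}
We use induction on $m$. No $H_i$ is null, since none is a minor of $G$. Thus
$m\geq 1$, and the set $\CC$ of all components of $H_1,\dots,H_q$ includes a tree
with at most $t$ vertices. If $V(G)$ is free with respect to $\CC$, take
$X:=\varnothing$. Otherwise let $S$ and $Z$ be given by Lemma~\ref{lem:peel}.

By (b), some component $C$ of some $H_j$ is a minor of $G[Z]$. Then $H_j-V(C)$ is
not a minor of $G-Z$, as otherwise $H_j$ would be a minor of $G$. So induction
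applies to $G-Z$, with $H_j$ replaced by $H_j-V(C)$. It gives a set $X'$ of at
most $(m-2)2^t$ vertices and, for each $i$, a component $C_i$ of $H_i$ that is
not a minor of $G-Z-X'$.

Let $X:=S\cup X'$, so that $|X|\leq(m-1)2^t$. By (a), each component of $G-X$
lies in $G[Z-S]$ or in $G-Z-X'$. The graph $C_i$ is not a minor of the former
by (b), nor of the latter by its choice. Being connected, $C_i$ is not a minor of
$G-X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k:=\nu_{\F}(G)$. If $k=0$ then $\tau_{\F}(G)=0$, so assume $k\geq1$. Write
$\F=\{F_1,\dots,F_q\}$, where $F_1$ is the given forest, and let $H_i$ be the
disjoint union of $k+1$ copies of $F_i$. No $H_i$ is a minor of $G$, so
Lemma~\ref{lem:components} applies with $m=s(k+1)$. For the resulting set $X$,
each $F_i$ has a component that is not a minor of $G-X$. Hence $X$ is an
$\F$-transversal, and
\[
|X|\leq (sk+s-1)\,2^t\leq(2s-1)\,2^t\cdot k. \qedhere
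\]
\end{proof}

\section{A Sharper Constant}
\label{sec:sharper}

The factor $2^t$ enters Section~\ref{sec:proof} only as the bound on $|S|$. We
now lower it to $t$ using Menger's theorem~\cite{Menger}: if $A$ and $B$ are
vertex sets in a graph, and every set meeting all $A$--$B$ paths has at least $i$
vertices, then there are $i$ vertex-disjoint $A$--$B$ paths. The argument is
adapted from the proofs of the pathwidth theorem by Diestel~\cite{Diestel} and
Seymour~\cite{Seymour}, with free sets in the role of sets that have a narrow
path decomposition. Since freeness passes to subsets, the lemma that transfers a
path decomposition along disjoint paths~\cite[1.2]{Seymour} is not needed.

\begin{lemma}
\label{lem:sharp}
In Lemma~\ref{lem:peel} one can take $|S|\leq t$.
\end{lemma}
\begin{proof}
Let $T\in\CC$ be a tree with vertices $x_1,\dots,x_n$, where $n\leq t$, ordered
so that each vertex other than $x_1$ has exactly one earlier neighbor. Let
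$T_i:=T[\{x_1,\dots,x_i\}]$ for $0\leq i\leq n$. Call a free set $Y$
\begin{itemize}
\item \DEF{tight} if $|\partial Y'|\geq|\partial Y|$ for every free set
$Y'\supseteq Y$, and
\item \DEF{spanned} if $|\partial Y|\leq n$ and $G[Y]$ has a
$T_{|\partial Y|}$-model with one vertex of $\partial Y$ in each branch set.
\end{itemize}
The empty set is both. Let $Y$ be a largest set that is both, fix its model, and
let $i:=|\partial Y|$. Since $Y$ is free, $i<n$ and $Y\neq V(G)$.

If $i=0$, let $v$ be any vertex outside $Y$. Otherwise, let $u$ be the vertex of
$\partial Y$ in the branch set of the earlier neighbor of $x_{i+1}$, and let $v$
be a neighbor of $u$ outside $Y$. Put $Z:=Y\cup\{v\}$ and
$S:=\partial Y\cup\{v\}$. Then $|S|=i+1\leq t$, $\partial Z\subseteq S$, and
$Z-S$ is free. It remains to show that $Z$ is not free.

Suppose that it is, and choose a free set $Y'\supseteq Z$ with $|\partial Y'|$
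minimum. Then $Y'$ is tight and $i\leq|\partial Y'|\leq|\partial Z|\leq i+1$. If
$|\partial Y'|=i+1$, then $Z$ is tight and $\partial Z=S$. Adding the branch set
$\{v\}$ then shows that $Z$ is spanned, contrary to the choice of $Y$. Hence
$|\partial Y'|=i$.

Let $W\subseteq Y'$ meet all $Y$--$\partial Y'$ paths in $G[Y']$. Let $U$ consist
of $W$ and the vertices of those components of $G[Y']-W$ that meet $Y$. These
components avoid $\partial Y'$, so $\partial U\subseteq W$. Also
$Y\subseteq U\subseteq Y'$, so $U$ is free, and $|W|\geq i$ because $Y$ is tight.
By Menger's theorem, $G[Y']$ contains $i$ disjoint $Y$--$\partial Y'$ paths, each
meeting $Y$ only in its first vertex. These first vertices lie in $\partial Y$
(for a one-vertex path, because $Y\cap\partial Y'\subseteq\partial Y$). Extending
each branch set along the path that starts in it shows that $Y'$ is spanned,
again contrary to the choice of $Y$.
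\end{proof}

Using Lemma~\ref{lem:sharp} in Section~\ref{sec:proof} gives the following bound.

\begin{corollary}
\label{cor:sharp}
Under the hypotheses of Theorem~\ref{thm:main}, every graph $G$ satisfies
$\tau_{\F}(G)\leq(2s-1)\,t\cdot\nu_{\F}(G)$.
\end{corollary}

When $\F$ is a single tree on $t$ vertices this reads
$\tau_{\F}(G)\leq t\cdot\nu_{\F}(G)$, which is~\cite[Theorem~1]{DJMM}.

\section{An Open Problem}

Let $\F$ consist of one forest having $s$ components with $t$ vertices each. The
complete graph on $2st-1$ vertices has $\nu_{\F}=1$ and $\tau_{\F}=st$. So the
best constant that depends only on $s$ and $t$ lies between $st$ and $(2s-1)t$.
We do not know whether $st$ always suffices.

\end{document}
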